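\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{booktabs,array}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\title{Universal Point Sets in Three\protect\\ and More Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Universal Point Sets in Three and More Dimensions}
\institute{}

\maketitle

\begin{abstract}
Gordon recently showed that one set of $n^{1+o(1)}$ points in the plane
supports every triangulation with $n$ vertices. We study the same problem in
every fixed dimension $d\ge3$ and find that the answer is exponential. The
smallest point set supporting all triangulations of a $d$-simplex into at
most $m$ simplices has size $2^{\Theta(m)}$. For triangulations with $n$
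vertices, the size lies between $2^{\Omega(n)}$ and $2^{O(n\log n)}$. The
lower bound uses linked triangles to enforce linear inequalities between
logarithms of barycentric coordinates. We also show that the almost linear
bound does extend to all dimensions for stacked triangulations.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
In this paper, a \emph{triangulation} in $\R^d$ is a finite geometric
simplicial complex whose union is a $d$-simplex $\Delta$ and which leaves the
facets of $\Delta$ unsubdivided. The vertices of $\Delta$ are its
\emph{corners}. An \emph{embedding} of the triangulation is an injective map
$\Delta\to\R^d$ that is affine on each simplex. A point set $P$
\emph{supports} the triangulation if some embedding sends all vertices into
$P$, and $P$ is \emph{universal} for a class if it supports every member.
We write $u_d(n)$ for the minimum size of a universal set for triangulations
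with at most $n$ vertices, and $t_d(m)$ for the minimum when there are at most
$m$ simplices of dimension $d$.

For $d=2$, the triangulations are the maximal planar graphs with a chosen
outer face, and the two parameters are related by $m=2n-5$. The size of
universal sets for planar graphs is Problem~45 of The Open Problems
Project~\cite{topp}. Quadratic bounds were obtained by de~Fraysseix, Pach, and
Pollack~\cite{dfpp} and by Schnyder~\cite{schnyder}. Bannister, Cheng,
Devanny, and Eppstein~\cite{bcde} related the problem to permutation patterns,
and Fulek and T\'oth~\cite{fulek} proved a subquadratic bound for stacked
triangulations. Gordon~\cite{gordon} then showed that
$n\exp(O(\sqrt{\log n}))$ points suffice for all planar graphs. The lower
bound of Scheucher, Schrezenmaier, and Steiner~\cite{scheucher} is
$(1.293-o(1))n$.

Does anything like this hold in space? We have not found earlier bounds on
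$u_d$ or $t_d$ for $d\ge3$. The closest result is that of Abrahamsen, Kleist,
and Miltzow~\cite{akm}, who proved that linear embeddability of
$(d-1)$-complexes and $d$-complexes in $\R^d$ is $\exists\R$-complete for
$d\ge3$. Their work shows that an embedding in space can be forced to solve a
hard geometric problem. Our main theorem measures the cost of this rigidity
for point sets.

\begin{theorem}
\label{thm:main}
For every fixed $d\ge3$,
\[
 t_d(m)=2^{\Theta(m)}
 \qquad\text{and}\qquad
 2^{\Omega(n)}\le u_d(n)\le2^{O(n\log n)}.
\]
\end{theorem}

The upper bound on $t_d$ comes from giving each combinatorial type its own
points. The theorem says that sharing points between types can improve only
the constant in the exponent.

There is nevertheless a natural class for which the planar bound persists.
A triangulation is \emph{stacked} if it arises from $\Delta$ by repeatedly
choosing a $d$-simplex and joining a new interior point to its $d+1$ vertices.

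\begin{theorem}
\label{thm:stacked}
For every fixed $d\ge2$, there is an explicit set of
$n\exp(O(\sqrt{\log n}))$ points in $\R^d$ that supports all stacked
triangulations with at most $n$ vertices.
\end{theorem}

The case $d=2$ of Theorem~\ref{thm:stacked} is contained in Gordon's result.
Neither theorem improves the planar bounds, and we do not decide whether
linearly many points suffice in the plane. Table~\ref{tab:bounds} compares the
planar bounds with the new ones.

\begin{table}[t]
\caption{Sizes of universal point sets. Here $n$ counts vertices and $m$
counts simplices of full dimension. Hidden constants depend on $d$.}
\label{tab:bounds}
\centering
\small
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.17}
\begin{tabular}{@{}llll@{}}
\toprule
Dimension & Triangulations & Number of points & Reference\\
\midrule
$2$ & all & $n^2/4-\Theta(n)$ suffice & \cite{bcde}\\
$2$ & stacked & $O(n^{3/2}\log n)$ suffice & \cite{fulek}\\
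$2$ & all & $n^{1+o(1)}$ suffice & \cite{gordon}\\
$2$ & all & $(1.293-o(1))n$ needed & \cite{scheucher}\\
\midrule
$d\ge3$ & all & $2^{\Theta(m)}$, tight & Theorem~\ref{thm:main}\\
$d\ge3$ & all & $2^{\Omega(n)}$ to $2^{O(n\log n)}$ & Theorem~\ref{thm:main}\\
$d\ge3$ & stacked & $n^{1+o(1)}$ suffice & Theorem~\ref{thm:stacked}\\
\bottomrule
\end{tabular}
\end{table}

Both proofs use logarithms of barycentric coordinates. In a tetrahedron, two
vertices adjacent to all four corners give pairs of triangles that may be
linked. Linking survives in every embedding, and it is equivalent to linear
inequalities in these coordinates. We use the inequalities to take averages,
and repeated averaging writes a binary word of length $N$ into the positions
of seven vertices. Each step involves only nearby points of a long strip, so
the construction can be completed to a triangulation with $O(N)$ tetrahedra.
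A universal set must then have at least $2^N$ different $7$-tuples.

Several ingredients are borrowed. Simulating arithmetic in a configuration is
the method of Mn\"ev~\cite{mnev} and Shor~\cite{shor}. Goodman, Pollack, and
Sturmfels~\cite{gps} used it to force large coordinates. Our completion step
is a quantitative special case of Bing's extension
lemma~\cite[Section~I.2]{bing}. Exponential coordinates are familiar from
tropical convexity~\cite{ds} and from stretched grids~\cite{bmn,bcde,fulek}.
In Theorem~\ref{thm:stacked}, the use of concentric intervals along a path is
Gordon's~\cite{gordon}, and rounding the few branching nodes to a coarse grid
follows Fulek and T\'oth~\cite{fulek}.

Section~\ref{sec:linking} relates linking to coordinates, and
Section~\ref{sec:comparisons} turns systems of inequalities into
triangulations. Section~\ref{sec:words} encodes words.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:count} and
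Theorem~\ref{thm:stacked} in Section~\ref{sec:stacked}. The completion step is
carried out in Appendix~\ref{app:extension}.

\section{Linked Triangles}
\label{sec:linking}
We first observe that the corners remain outermost in every embedding.

\begin{lemma}
\label{lem:onto}
An embedding $f$ of a triangulation in $\R^d$, $d\ge2$, is a homeomorphism
from $\Delta$ onto the simplex $\Delta'$ spanned by the images of the corners.
It maps the interior of $\Delta$ onto the interior of $\Delta'$.
\end{lemma}
\begin{proof}
If the images of the corners were affinely dependent, two disjoint proper
faces of $\Delta$ would have intersecting images. Hence $\Delta'$ is a
$d$-simplex and $f(\partial\Delta)=\partial\Delta'$. By invariance of domain,
the image of the interior of $\Delta$ is open. It is also bounded, it misses
$\partial\Delta'$, and its frontier lies in $\partial\Delta'$. It is therefore
the bounded component of $\R^d\setminus\partial\Delta'$.
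\qed
\end{proof}

Until Section~\ref{sec:count}, let $\Delta$ be a tetrahedron with corners
$v_0,v_1,v_2,v_3$. For an interior point $p$ with barycentric coordinates
$p_0,\ldots,p_3$, put
\[
 \lambda(p)=(\ln p_0,\ldots,\ln p_3),\qquad
 \lambda_{ik}(p)=\ln p_i-\ln p_k.
\]
We allow barycentric coordinates to be rescaled, so $\lambda(p)$ is defined up
to adding the same constant to all four entries. Every vector in $\R^4$ then
represents an interior point. For an embedding $f$, the coordinates of $f(p)$
are taken with respect to $f(v_0),\ldots,f(v_3)$. They are positive by
Lemma~\ref{lem:onto}.

A pair of indices \emph{leads} a vector in $\R^4$ if both of the corresponding
entries are strictly larger than both of the other entries.

\begin{lemma}[Linking]
\label{lem:linking}
Let $p$ and $q$ be distinct interior vertices of a triangulation, each
adjacent to all four corners. If a pair leads $\lambda(q)-\lambda(p)$, then it
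leads $\lambda(f(q))-\lambda(f(p))$ for every embedding $f$.
\end{lemma}
\begin{proof}
Assume that the pair is $\{0,1\}$. Consider the triangles
\[
 T_p=\conv\{p,v_0,v_1\},\qquad T_q=\conv\{q,v_2,v_3\}.
\]
They need not be faces of the triangulation, but their boundaries are disjoint
cycles of edges.

Write $r_i=q_i/p_i$. A point of both triangles has coordinates
$(tq_0,tq_1,sp_2,sp_3)$ with $s,t\ge0$. Such a point is in $T_p$ exactly when
$tq_i\ge sp_i$ for $i=0,1$, and it is in $T_q$ exactly when $sp_i\ge tq_i$ for
$i=2,3$. In particular $s,t>0$. The common points thus correspond to the
ratios $s/t$ with
\begin{equation}
 \max(r_2,r_3)\le s/t\le\min(r_0,r_1).
 \label{eq:meet}
\end{equation}
The point is on $\partial T_q$ exactly when the first inequality is tight, and
on $\partial T_p$ exactly when the second is tight. This description holds for
any two interior points of a tetrahedron.

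By hypothesis, $\max(r_2,r_3)<\min(r_0,r_1)$. So $\partial T_q$ meets $T_p$ in
exactly one point, which is interior to $T_p$. The cycle passes through the
plane of $T_p$ there: this plane strictly separates $v_2$ from $v_3$, and the
point is either $q$ or an interior point of $qv_2$ or $qv_3$. The two cycles
have linking number $\pm1$.

Let $T_p'$ and $T_q'$ be the triangles spanned by the images of the vertices
of $T_p$ and $T_q$. If they were disjoint, then $f^{-1}(T_q')$ would be a disk
bounded by $\partial T_q$ and avoiding $\partial T_p$. The linking number
excludes this. Hence the analogue of~\eqref{eq:meet} for $f(p)$ and $f(q)$ has
a solution. Its two outer terms cannot be equal, because $\partial T_p'$ and
$\partial T_q'$ are disjoint. Taking logarithms gives the claim.
\qed
\end{proof}

\section{Enforcing Comparisons}
\label{sec:comparisons}
A \emph{system} consists of finitely many labelled interior points of $\Delta$
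and a list of \emph{comparisons}
\[
 \lambda_{ik}(p)<\lambda_{ik}(q),\qquad i\ne k,
\]
which these points satisfy. Different labels may denote the same point.

Say that $p$ is \emph{$C$-close to $t$} if some representative of $\lambda(p)$
differs from $(t,t,0,0)$ by at most $C$ in each entry. For $C,N\ge1$, a system
is \emph{$C$-local of length $N$} if its points and comparisons can be given
indices in $\{0,\ldots,N\}$ with the following properties. Each index is used
at most $C$ times. Each point with index $t$ is $C$-close to $t$, and so are
both points of each comparison with index $t$.

Locality allows the edges needed for Lemma~\ref{lem:linking} to be included in
a triangulation of linear size.

\begin{lemma}[Completion]
\label{lem:extension}
Let $V$ be the set of points of a $C$-local system of length $N$. Suppose no
four points of $V\cup\{v_0,\ldots,v_3\}$ are coplanar. Then $\Delta$ has a
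triangulation with $O_C(N)$ tetrahedra in which every point of $V$ is a vertex
adjacent to all four corners.
\end{lemma}

The proof is in Appendix~\ref{app:extension}. A single auxiliary point now
suffices to enforce each comparison.

\begin{lemma}
\label{lem:system}
For every $C$-local system of length $N$ there is a triangulation with
$O_C(N)$ tetrahedra, having a vertex for each label, such that the images of
these vertices under any embedding satisfy all comparisons of the system.
\end{lemma}
\begin{proof}
Consider a comparison $\lambda_{ik}(p)<\lambda_{ik}(q)$ with index $t$, and let
$j,l$ be the two remaining coordinates. Use representatives of $\lambda(p)$
and $\lambda(q)$ that witness closeness to $t$. They differ by at most $2C$ in
each entry, so $\gamma=\lambda_{ik}(q)-\lambda_{ik}(p)$ lies in $(0,4C]$.
Define a new point $r$, with index $t$, by requiring the entries of
$\lambda(r)-\lambda(p)$ in positions $j,i,k,l$ to be
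\[
 7C,\qquad \gamma/2,\qquad 0,\qquad -7C.
\]
The pair $\{j,i\}$ leads this vector. In $\lambda(r)-\lambda(q)$, entry $j$ is
at least $5C$ and entry $l$ is at most $-5C$. Entries $i$ and $k$ have
absolute value at most $4C$, and entry $k$ exceeds entry $i$ by $\gamma/2$.
Thus $\{j,k\}$ leads $\lambda(r)-\lambda(q)$.

Add such a point for every comparison. The two leading conditions are strict,
so they survive a small perturbation that makes all labelled points distinct
and puts them in general position with the corners. The resulting points form
a $9C$-local system. Apply Lemma~\ref{lem:extension} to them. By
Lemma~\ref{lem:linking}, both leading conditions hold in every embedding $f$.
They give
\[
 \lambda_{ik}(f(p))<\lambda_{ik}(f(r))<\lambda_{ik}(f(q)),
\]
as required.
\qed
\end{proof}

\section{Encoding Binary Words}
\label{sec:words}
We will compare three functions,
\[
 x=\lambda_{02},\qquad y=\lambda_{12},\qquad z=\lambda_{01}=x-y.
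\]
Call $z(p)$ the \emph{level} of $p$. When specifying a system, we write
$[x,y]$ for the point represented by $(x,y,0,0)$. An embedding need not keep
the last two entries equal, but the identity $z=x-y$ holds everywhere.

\begin{lemma}[Averaging]
\label{lem:average}
Let $t\in\R$, and let $P,Q,R$ be labelled points with levels in $[-2,2]$ such
that
\begin{equation}
 z(P)+z(Q)<2z(R).
 \label{eq:average}
\end{equation}
One can add four points, all $12$-close to $t$, and eight comparisons, so that
every placement of the labels satisfying these comparisons also
satisfies~\eqref{eq:average}. The same statement holds with
\eqref{eq:average} reversed.
\end{lemma}
\begin{proof}
Denote the three levels by $p,q,r$, and put $\eta=(2r-p-q)/8$, so that
$0<\eta\le1$. Add the points
\begin{align*}
 P'&=[t,\ t-p-\eta], &
 Q'&=[t-r+q+4\eta,\ t-r+3\eta],\\
 R'&=[t+\eta,\ t-r+2\eta], &
 R''&=[t-r+q+5\eta,\ t-2r+q+6\eta].
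\end{align*}
They are $12$-close to $t$. The levels of $P'$ and $Q'$ are $p+\eta$ and
$q+\eta$, and both $R'$ and $R''$ have level $r-\eta$. The comparisons are
\begin{gather*}
 z(P)<z(P'),\quad z(Q)<z(Q'),\quad z(R')<z(R),\quad z(R'')<z(R),\\
 x(P')<x(R'),\quad x(Q')<x(R''),\quad y(R')<y(Q'),\quad y(R'')<y(P').
\end{gather*}
Each holds with difference $\eta$; see Figure~\ref{fig:average}.

In any placement, adding the inequalities of the second row gives
$z(P')+z(Q')<z(R')+z(R'')$. Together with the first row, this
implies~\eqref{eq:average}. For the reversed inequality, exchange $x$ and $y$,
which negates all levels.
\qed
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.25,every node/.style={font=\small}]
\draw[gray,densely dashed] (-.6,.9)--(.6,2.1) node[above,black] {$z=p$};
\draw[gray,densely dashed] (-.6,-.6)--(2.1,2.1) node[above,black] {$z=r$};
\draw[gray,densely dashed] (.9,-.6)--(2.1,.6) node[right,black] {$z=q$};
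\draw[thick] (0,0) rectangle (1.5,1.5);
\foreach \a/\b in {0/0,1.5/0,0/1.5,1.5/1.5} \fill (\a,\b) circle (1.5pt);
\node[above left] at (0,1.5) {$P'$};
\node[left] at (-.05,.1) {$R'$};
\node[below right] at (1.5,0) {$Q'$};
\node[right] at (1.55,1.4) {$R''$};
\end{tikzpicture}
\caption{The four averaging points in the $(x,y)$-plane when $\eta$ is small.
The two diagonals of an axis-parallel rectangle have equal sums of levels.
Comparisons along its sides turn this identity into an inequality.}
\label{fig:average}
\end{figure}

For a word $w=w_1\cdots w_N\in\{0,1\}^N$, define
\[
 \theta_0=0,\qquad \theta_t=\frac{\theta_{t-1}+w_t}{2}\quad(1\le t\le N),
 \qquad \theta(w)=\theta_N=2^{-N}\sum_{t=1}^N w_t2^{t-1}.
\]
Different words give different multiples of $2^{-N}$.

\begin{lemma}
\label{lem:word}
For each $w\in\{0,1\}^N$ there is a triangulation $K_w$ of $\Delta$, with
$O(N)$ tetrahedra and three marked interior vertices $A,B,Z$, such that every
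embedding $f$ satisfies $z(f(A))<z(f(B))$ and
\begin{equation}
 \theta(w)<\frac{z(f(Z))-z(f(A))}{z(f(B))-z(f(A))}<\theta(w)+2^{-N}.
 \label{eq:window}
\end{equation}
\end{lemma}
\begin{proof}
Let $\varepsilon=2^{-N}/(4N)$. To \emph{place} a point at index $t$ with level
$\ell$ means to use the point $[t,t-\ell]$. Place $A$ and $B$ at index $0$
with levels $0$ and $1$, and give them the additional names
\[
 A_0^+=A_0^-=R_0^+=A,\qquad B_0^+=B_0^-=R_0^-=B.
\]
At each index $1\le t\le N$, place six points with levels
\begin{align*}
 z(A_t^\pm)&=\pm t\varepsilon, & z(R_t^+)&=\theta_t+t\varepsilon,\\
 z(B_t^\pm)&=1\pm t\varepsilon, & z(R_t^-)&=\theta_t+2^{-t}-t\varepsilon.
\end{align*}
Place $Z$ at index $N$ with level $\theta_N+2^{-N-1}$. All these levels lie in
$[-2,2]$. Let $D_t^\pm$ stand for $A_{t-1}^\pm$ if $w_t=0$ and for
$B_{t-1}^\pm$ if $w_t=1$.

The points satisfy
\begin{equation}
 z(A)<z(B),\qquad z(R_N^+)<z(Z)<z(R_N^-),
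 \label{eq:ends}
\end{equation}
and, for $1\le t\le N$,
\begin{equation}
\begin{gathered}
 z(A_{t-1}^+)<z(A_t^+),\qquad z(B_{t-1}^+)<z(B_t^+),\\
 z(R_{t-1}^+)+z(D_t^+)<2z(R_t^+).
\end{gathered}
\label{eq:step}
\end{equation}
They also satisfy the reverse of each inequality in~\eqref{eq:step} when the
superscripts are changed to $-$. Impose the inequalities between two points as
comparisons, and impose those between three points by
Lemma~\ref{lem:average}. Each step uses a bounded number of points and
comparisons, all within a bounded distance of $(t,t,0,0)$. We obtain a
$C$-local system of length $N$ for an absolute constant $C$. Let $K_w$ be the
triangulation given by Lemma~\ref{lem:system}.

Fix an embedding $f$. By~\eqref{eq:ends}, we may normalize levels by
\[
 \hat z(p)=\frac{z(f(p))-z(f(A))}{z(f(B))-z(f(A))}.
\]
All the imposed inequalities hold for $\hat z$. Starting from $\hat z(A)=0$
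and $\hat z(B)=1$, induction on $t$ gives
\begin{align*}
 \hat z(A_t^+)&\ge0, & \hat z(B_t^+)&\ge1, & \hat z(R_t^+)&\ge\theta_t,\\
 \hat z(A_t^-)&\le0, & \hat z(B_t^-)&\le1, &
 \hat z(R_t^-)&\le\theta_t+2^{-t}.
\end{align*}
At $t=N$, these bounds and~\eqref{eq:ends} yield~\eqref{eq:window}.
\qed
\end{proof}

\section{Counting the Points}
\label{sec:count}
\begin{lemma}
\label{lem:three}
We have $t_3(m)\ge2^{\Omega(m)}$.
\end{lemma}
\begin{proof}
Choose $N=\Omega(m)$ so that every $K_w$ with $w\in\{0,1\}^N$ has at most $m$
tetrahedra. Let $P$ support all of them, and fix one embedding of each. Record
the images of $v_0,v_1,v_2,v_3,A,B,Z$. This $7$-tuple determines the quotient
in~\eqref{eq:window}. The intervals in~\eqref{eq:window} are disjoint for
different words, so the tuple determines $w$. Hence $|P|^7\ge2^N$.
\qed
\end{proof}

Projection from a corner transfers the bound to higher dimensions.

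\begin{lemma}
\label{lem:raise}
For $d\ge2$, we have $t_d(m)\le t_{d+1}(2m+d)^{d+3}$.
\end{lemma}
\begin{proof}
Let $K$ be a triangulation in $\R^d$ with at most $m$ simplices of dimension
$d$. Take a simplex in $\R^{d+1}$ with corners $v_0,\ldots,v_{d+1}$, and join
an interior point $p$ to all corners. Two of the resulting $d+2$ simplices
share the facet $F=\conv\{p,v_2,\ldots,v_{d+1}\}$. Put an affine copy of $K$
on $F$, and replace these two simplices by the cones over $K$ from $v_0$ and
from $v_1$. The boundary of $F$ is not subdivided, so this gives a
triangulation $K^+$ with at most $2m+d$ simplices of dimension $d+1$.

In an embedding of $K^+$, project the copy of $K$ from the image of $v_0$ onto
the opposite facet of the outer simplex. The projection is defined by
Lemma~\ref{lem:onto}. It is injective because the cone over $K$ is embedded,
and it maps each simplex onto the convex hull of its projected vertices. Thus
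the projected vertices define an embedding of $K$.

Now let $P\subset\R^{d+1}$ support all the triangulations $K^+$. For each
ordered tuple of $d+2$ affinely independent points of $P$, take the points of
$P$ in their convex hull, other than the first one. Project them from the
first point onto the opposite facet, and identify the affine hull of that
facet with $\R^d$. The union of these sets has at most $|P|^{d+3}$ points and
supports every $K$.
\qed
\end{proof}

The upper bounds rest on two enumeration results, both for fixed $d$.
Adiprasito and Benedetti~\cite{ab} proved that geometric triangulations of
convex $d$-polytopes with at most $m$ simplices of dimension $d$ have
$2^{O(m)}$ combinatorial types. Goodman and Pollack~\cite{gp} proved that $n$
labelled points in general position in $\R^d$ have $2^{O(n\log n)}$ order
types.

\begin{proof}[Theorem~\ref{thm:main}]
Lemma~\ref{lem:three} and repeated use of Lemma~\ref{lem:raise} give
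$t_d(m)\ge2^{\Omega(m)}$ for every fixed $d\ge3$. A triangulation with $m$
simplices of dimension $d$ has at most $(d+1)m$ vertices. Therefore
$u_d(n)\ge t_d(\lfloor n/(d+1)\rfloor)\ge2^{\Omega(n)}$.

Taking the vertices of one realization of each combinatorial type gives
$t_d(m)\le2^{O(m)}$. For the bound on $u_d(n)$, perturb the vertices of a
triangulation into general position; a small perturbation is an embedding. In
general position, a vertex map defines an embedding exactly when no Radon
partition of $d+2$ of the points has faces of the complex as both parts. This
condition depends only on the order type. One representative of every order
type on at most $n$ points therefore gives a universal set of size
$2^{O(n\log n)}$.
\qed
\end{proof}

\section{Stacked Triangulations}
\label{sec:stacked}
Fix $d\ge2$, and let $\Delta$ have corners $v_0,\ldots,v_d$. A stacked
triangulation is described by a rooted tree whose nodes are its interior
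vertices. Each node $v$ has subtrees $T_0(v),\ldots,T_d(v)$, which may be
empty. If $v$ is inserted into a simplex with vertices $q_0,\ldots,q_d$, then
$T_i(v)$ describes the part inside the simplex obtained by replacing $q_i$
with $v$. In that simplex, $v$ takes the number $i$.

A \emph{representation} of the tree assigns a nondecreasing tuple
$a(v)\in\Z^d$ to each node, subject to one condition. If $w\in T_i(v)$, then
every entry of $a(w)$ lies strictly between $a_i(v)$ and $a_{i+1}(v)$. Here
$a_0=-\infty$ and $a_{d+1}=+\infty$. Let $\pi(a)$ be the point of $\Delta$
whose barycentric coordinates are proportional to
\[
 \bigl(1,\ 4^{-a_1},\ 4^{-a_1-a_2},\ \ldots,\ 4^{-a_1-\cdots-a_d}\bigr).
\]

\begin{lemma}
\label{lem:geometry}
For any representation, fixing the corners and sending each node $v$ to
$\pi(a(v))$ defines an embedding of the stacked triangulation.
\end{lemma}
\begin{proof}
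It suffices to show that each node $w$ is mapped to the interior of the
simplex into which it is inserted. Let $q_0,\ldots,q_d$ be the images of the
vertices of that simplex. Rescale each barycentric coordinate so that the
image of $w$ becomes the all-ones vector $\mathbf1$. Then scale each vector
$q_i$ so that its entry in position $i$ is $1$.

Either $q_i$ is the corner $v_i$, or it is the image of an ancestor $v$ with
$w\in T_i(v)$. In the second case, $a_k(v)-a_k(w)$ is at most $-1$ for
$k\le i$ and at least $1$ for $k>i$. In both cases, entry $k$ of $q_i$ lies
between $0$ and $4^{-|k-i|}$.

The matrix with columns $q_i$ is thus $I+E$, where $E$ is nonnegative and has
row sums less than $2/3$. It is invertible, and
\[
 (I+E)^{-1}\mathbf1=(I+E^2+E^4+\cdots)(\mathbf1-E\mathbf1)
\]
has positive entries. So the $q_i$ span a simplex with the image of $w$ in its
interior.
\qed
\end{proof}

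It remains to find a small family of tuples. Fix an integer $M\ge2$, and put
\[
 L=2d+7,\qquad \kappa_j=L^{j+1},\qquad W_j=\kappa_jM^j\quad(j\ge0),
 \qquad g_j=W_{j-1}\quad(j\ge1).
\]
Layer $0$ consists of the constant tuples. For $j\ge1$, layer $j$ consists of
tuples of two kinds.
\begin{itemize}
\item A \emph{coarse} tuple has all entries divisible by $g_j$ and satisfies
$a_d-a_1\le W_j$.
\item A \emph{centered} tuple lists the $d$ shared endpoints of consecutive
intervals $I_0,\ldots,I_d$. One of the intervals is $[c-r,c+r]$, where
$c\in g_j\Z$ and $r\in\{0,\ldots,W_j\}$. The length of each other interval is
one of $1,2,4,\ldots$ and is at most $W_j$.
\end{itemize}
Since $g_{j+1}=LMg_j$, translation by a multiple of $g_j$ preserves all layers
up to $j$.

\begin{lemma}
\label{lem:tree}
A tree with $t\le M^j$ nodes can be represented by tuples from layers
$0,\ldots,j$, with all entries in any prescribed open interval that has
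integer endpoints and length at least $\kappa_jt$.
\end{lemma}
\begin{proof}
We use induction on $j$. The case $j=0$ is immediate. For $j\ge1$, write
$\kappa=\kappa_{j-1}$ and $g=g_j$. Call a subtree \emph{large} if it has more
than $M^{j-1}$ nodes. The induction hypothesis handles all other subtrees, so
we may assume that the whole tree is large.

For a subtree $S$, let $b(S)$ be the number of its nodes that have at least
two large child subtrees. This is at most the number of minimal large
subtrees of $S$. Those are disjoint, so $g\,b(S)\le\kappa|S|$. We claim that
every large $S$ has a representation in $(-\rho,\rho)$ for an integer
\begin{equation}
 \rho\le2\kappa|S|+(d+1)g\,b(S)\le(d+3)\kappa|S|.
 \label{eq:radius}
\end{equation}
In particular $2\rho\le W_j$. We construct the representations from the bottom
up. Let $S_0,\ldots,S_d$ be the child subtrees of the root of $S$.

Suppose at most one of them is large. Call it $S_h$, taking $h=0$ if there is
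none. Represent $S_h$ in the interior of $I_h=[-r,r]$. Here $r$ is given by the
claim if $S_h$ is large, and $r=\kappa|S_h|$ otherwise. For $i\ne h$, give
$I_i$ as its length the smallest power of two that is at least
$\max(1,\kappa|S_i|)$. Arrange the intervals consecutively and represent $S_i$
in the interior of $I_i$. Their shared endpoints form a centered tuple, which
we assign to the root. We may take
\[
 \rho=r+1+\sum_{i\ne h}|I_i|\le r+d+1+2\kappa\sum_{i\ne h}|S_i|.
\]
Since $d+1\le2\kappa$, this satisfies~\eqref{eq:radius}.

Suppose instead that at least two child subtrees are large. Round the radius
of each large one up to a multiple of $g$, and give every other one radius
$g$. Let $\rho$ be the sum of these radii, and tile $[-\rho,\rho]$ by the
corresponding intervals in order. Their centers and endpoints are multiples of
$g$. Each child can therefore be represented in its interval, and the shared
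endpoints form a coarse tuple for the root. Rounding costs at most $(d+1)g$,
and $b(S)=1+\sum_i b(S_i)$. Again~\eqref{eq:radius} holds.

Finally, for the whole tree we have $2\rho+g\le(2d+7)\kappa t=\kappa_jt$. A
translation by a multiple of $g$ moves the representation into the prescribed
interval.
\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:stacked}]
For $n\ge2$, take $M=2^{\lceil\sqrt{\log_2n}\,\rceil}$,
$J=\lceil\log_Mn\rceil$, and $W=\kappa_Jn$. The point set consists of the
corners and the points $\pi(a)$, where $a$ is in one of the layers $0,\ldots,J$
and has all entries in $(0,W)$. It is universal by Lemmas~\ref{lem:geometry}
and~\ref{lem:tree}.

Layer $0$ contributes fewer than $W$ points. Up to translation by multiples of
$g_j$, layer $j\ge1$ has at most
\[
 (LM+1)^{d-1}+(d+1)(W_j+1)(1+\log_2W_j)^d
\]
tuples. Each has at most $2W/g_j$ translates with entries in $(0,W)$, because
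$g_j\le W$. Using $W_j/g_j=LM$ and $\log W_J=O(\log n)$, we bound the total by
$O(JWM^{d-1}\log^dn)$. Since $J=O(\sqrt{\log n})$ and $W=L^{J+1}n$, this is
$n\exp(O(\sqrt{\log n}))$.
\qed
\end{proof}

Theorem~\ref{thm:main} leaves a logarithmic factor in the exponent of
$u_d(n)$. Triangulations with $O(n)$ simplices, such as ours, cannot close this
gap, by the upper bound on $t_d$. We do not know whether triangulations with
superlinearly many simplices force $u_3(n)=2^{\Theta(n\log n)}$.

\appendix
\section{Completing the Triangulation}
\label{app:extension}
We prove Lemma~\ref{lem:extension}. Call the segments $pv_i$, for $p\in V$,
\emph{rays}. By general position, two rays can meet only at a common endpoint.
The rays and the facets of $\Delta$ must not be subdivided. We first surround
them by thin tetrahedra and then cut up the remaining space. Throughout, the
hidden constants may depend on $C$.

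\subsection{Guarding the boundary and the rays}
Join the center $o$ of $\Delta$ to the corners. For each facet $F$, subdivide
$\conv(F\cup\{o\})$ at an interior point $c_F$ close to the barycenter of $F$.
For each edge $e$ of $\Delta$, perform a stellar subdivision of the triangle
$\conv(e\cup\{o\})$ at a point $m_e$ close to the midpoint of $e$. In the
resulting complex, the tetrahedra containing an edge of $\Delta$ are
\[
 \conv(F\cup\{c_F\})\quad\text{and}\quad
 \conv(e\cup\{c_F,m_e\})\qquad(e\subset F).
\]
Each lies close to a facet. A ray leaves its corner in an interior direction.
So if $c_F$ and $m_e$ are close enough to the boundary, these tetrahedra meet
the rays only at corners. Let $U_0$ be the union of the relative interiors of
all simplices of this complex that contain an edge of $\Delta$. It is open in
$\Delta$ and contains $\partial\Delta$ apart from the corners.

For each ray $s=pv_i$, choose a small triangle $D_s$ whose interior is pierced
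by $s$ at a point near $p$. Let $U_s$ be the interior of the bipyramid
$\conv(s\cup D_s)$. It is the disjoint union of the relative interiors of $s$,
of the three triangles spanned by $s$ and a vertex of $D_s$, and of the three
tetrahedra spanned by $s$ and an edge of $D_s$. Keep the piercing points fixed
and shrink the triangles. Eventually $U_0$ and the sets $U_s$ are pairwise
disjoint, and each bipyramid meets $\partial\Delta$ only in its corner. We may
also assume that, if $p$ has index $t$, every point of $\conv(\{p\}\cup D_s)$
is $(C+1)$-close to $t$.

Let $U$ be the union of $U_0$ and all the $U_s$. The relatively open simplices
that make up these sets are the \emph{special cells}. The closures of the
three-dimensional special cells are the \emph{guards}.

\subsection{A coarse triangulation}
On the interior of $\Delta$, define
\[
 \phi(p)=\ln\frac{\min(p_0,p_1)}{\min(p_2,p_3)}.
\]
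Every point of the bipyramid around $s=pv_i$, except $v_i$, is obtained from a
point of $\conv(\{p\}\cup D_s)$ by increasing its barycentric coordinate $i$.
Increasing one coordinate leaves the other coordinate of the same minimum
unchanged. Consequently, if $p$ has index $t$, then
\begin{equation}
 |\phi-t|\le2C+2
 \label{eq:local}
\end{equation}
on the bipyramid with $v_i$ removed.

Consider the segment from the midpoint of $v_2v_3$ to the midpoint of
$v_0v_1$. Divide it at the points where $\phi=0,1,\ldots,N$. Join each of the
$N+2$ pieces to each of the four edges $v_av_b$ with $a\in\{0,1\}$ and
$b\in\{2,3\}$. This gives a simplicial subdivision $\mathcal R$ of $\Delta$
with $4(N+2)$ tetrahedra. On the part of such a tetrahedron interior to
$\Delta$, the function $\phi$ takes the same values as on the corresponding
piece of the segment.

By~\eqref{eq:local} and locality, if intersections at corners are ignored,
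each bipyramid meets $O(1)$ tetrahedra of $\mathcal R$, and each tetrahedron of
$\mathcal R$ meets $O(1)$ bipyramids. There are only $16$ guards along the
boundary. Hence every tetrahedron of $\mathcal R$ meets $O(1)$ guards away
from the corners.

\subsection{Cutting and coning}
For a tetrahedron $\rho$ of $\mathcal R$, let $H(\rho)$ consist of the face
planes of all guards that meet $\rho$ away from the corners. For a simplex
$\rho$ of lower dimension, let $H(\rho)$ be the union of these sets over the
tetrahedra containing $\rho$. Cut the relative interior of each $\rho$ by the
planes in $H(\rho)$ into relatively open convex cells. The sets $H(\rho)$ can
only grow on passing to a face, so the closure of each cell is a union of
cells. The relative interior of every face of a guard is also a union of
cells. In particular, each cell lies either inside $U$ or outside it. Keep the
cells outside $U$ and call them \emph{ordinary}.

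The ordinary and special cells partition $\Delta$, and the closure of each is
again a union of such cells. For an ordinary cell this holds because $U$ is
open in $\Delta$. For a special cell, each relatively open face either is
special or is disjoint from $U$, and in the second case it is a union of
ordinary cells.

Keep all cells of dimension at most one, and keep the four facets of $\Delta$,
which are special cells bounded by special edges. Triangulate every other
two-dimensional cell by coning its boundary from an interior point. Then do
the same for the three-dimensional cells. The cells are convex, so the result
is a geometric simplicial complex with union $\Delta$. It contains the rays
and the facets without subdivision.

It remains to count its tetrahedra. Apart from the corners and the four edges
$v_av_b$ used above, every simplex of $\mathcal R$ lies in $O(1)$ tetrahedra of
$\mathcal R$. The relative interiors of those four edges are contained in $U$.
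Thus each tetrahedron of $\mathcal R$ contains $O(1)$ ordinary cells, and
there are $O(N)$ cells altogether. An ordinary two-dimensional cell has $O(1)$
boundary edges. So does a special two-dimensional cell in a bipyramid, since
the bipyramid meets $O(1)$ tetrahedra of $\mathcal R$ away from its corner. The
$O(1)$ two-dimensional cells in $U_0$ have $O(N)$ boundary edges each. The
two-dimensional cells are therefore divided into $O(N)$ triangles. Each of
these is on the boundary of at most two three-dimensional cells, so the final
coning produces $O(N)$ tetrahedra. This proves Lemma~\ref{lem:extension}.

\end{document}
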